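\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}

\newcommand\aff{\operatorname{aff}}
\newcommand\ddiv{\operatorname{div}}
\newcommand\id{\operatorname{id}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Supp{\operatorname{Supp}}

\title[Group actions on normal varieties]
{Short proofs of two theorems on group actions on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


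\begin{document}

\begin{abstract}
We give short proofs of Brion's theorems on the local structure of normal
varieties under a connected algebraic group. Stable quasi-projective
neighborhoods are obtained from Noether normalization, and their
equivariant embeddings from a Borel subgroup and a determinant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

By a theorem of Sumihiro, a normal variety with an action of a connected
affine algebraic group is glued from stable subvarieties of projectivized
representations (see \cite{Su}). Brion showed in \cite{Br1} that this
remains true for all connected algebraic groups, once representations are
replaced with homogeneous vector bundles over abelian varieties. His result
consists of two statements, Theorems 1 and 2 of \cite{Br1}. The purpose of
this note is to prove both by shorter arguments, which do not rely on the
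affine case.

\smallskip

We work in the setting of \cite{Br1}. The ground field $k$ is algebraically
closed, of any characteristic. Varieties are integral, separated and of
finite type over $k$, and points are closed unless otherwise stated.
Throughout, $G$ is a smooth connected algebraic group. Kernels, isotropy
groups and fibers are taken in the sense of schemes; an action is
\emph{faithful} when its kernel in this sense is trivial.

\begin{theorem}\label{thm:cover}
If $U$ is an affine open subset of a normal $G$-variety $X$, then
$G \cdot U$ is quasi-projective. In particular, $X$ is a union of
$G$-stable quasi-projective open subsets.
\end{theorem}

For nonsingular $X$ this is due to Raynaud (see \cite[Cor.~V 3.14]{Ra}),
and for homogeneous $X$ to Chow (see \cite{Ch}). The proof in \cite{Br1}
goes through a theorem of the square, which rests on Chevalley's structure
theorem, on linearization for affine groups, and on the theorem of the
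cube. The extension to arbitrary fields in \cite{Br2} follows the same
plan. Another proof comes from the work of W{\l}odarczyk and Benoist: a
normal variety has only finitely many maximal quasi-projective open subsets
(see \cite{Wl,Be}). That theorem requires the finite generation of the
N\'eron--Severi group, and a study of the loci where Weil divisors are
Cartier.

\smallskip

Our proof takes less than a page. It uses Noether normalization and the
equality of class groups $\Cl(\bA^n \times X) = \Cl(X)$, and nothing about
the structure of $G$. We add up the translates of $X \setminus U$ along the
fibers of a finite map from an open subset of $G$ to $\bA^n$. These sums
are linearly equivalent because their parameter space is $\bA^n$.

This device is borrowed from the proof that algebraic groups are
quasi-projective in \cite[Tag 0BF7]{St}, where it is applied to the smooth
variety $G$ and a finite \'etale covering of an open subset of $\bA^n$. We
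observe that it works for Weil divisors on any normal $G$-variety. The
passage from such linear equivalences to ampleness is classical, and is the
same as in \cite{Ra,Br1}.

\smallskip

For the second statement, recall Chevalley's theorem (see \cite{Co}): $G$
has a unique smooth connected affine normal subgroup $G_{\aff}$ such that
$A(G) := G/G_{\aff}$ is an abelian variety.

\begin{theorem}\label{thm:embedding}
Suppose that $G$ acts faithfully on a normal quasi-projective variety $X$.
Then there are a subgroup scheme $H \subset G$ containing $G_{\aff}$, with
$F := H/G_{\aff}$ finite, and a $G$-equivariant morphism
$$
\psi : X \longrightarrow A := G/H = A(G)/F.
$$
Furthermore, there is a finite-dimensional $H$-module $W$ such that $\psi$
lifts to a $G$-equivariant immersion of $X$ in the projectivization of the
homogeneous vector bundle $G \times^H W \to A$.
\end{theorem}

The first assertion is a form of the theorem of Nishi and Matsumura (see
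\cite{Ma}). In \cite{Br1}, the morphism $\psi$ is obtained by mapping $X$
to the Picard scheme of $A(G)$. The finiteness of $F$ comes from a result
of Raynaud comparing ampleness on $G$ and on $A(G)$, together with the
theory of polarizations. The immersion needs a separate argument, since $H$
may be neither smooth nor connected: the affine case is applied to the
quotient of an auxiliary $\GL_n$-variety by a finite group scheme.

\smallskip

We keep Brion's idea of mapping $X$ to a Picard scheme, but take that of
$G/B$, where $B$ is a Borel subgroup of $G_{\aff}$. Linearization for $B$
is elementary, and the only positivity that we need on $G/B$ is one
non-zero section, provided by the Lie--Kolchin theorem. A determinant then
linearizes a very ample line bundle on a fiber of $\psi$. This single step
gives both the immersion and the finiteness of $F$. The use of determinants
to remove a projective ambiguity is familiar from the case of $\PGL_n$ (see
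\cite[Sec.~1.3]{MFK} and Example \ref{ex:pgl}).

\smallskip

Sections \ref{sec:proof1} and \ref{sec:proof2} contain the two proofs, and
Section \ref{sec:examples} works them out in the simplest cases. We do not
return to the further results of \cite{Br1} on homogeneous and almost
homogeneous varieties.

\section{Proof of Theorem \ref{thm:cover}}
\label{sec:proof1}

Recall from \cite[Prop.~II.6.6]{Ha} that for a normal variety $X$, every
Weil divisor on $\bA^n \times X$ is linearly equivalent to
$\bA^n \times E$ for some Weil divisor $E$ on $X$. Also, a variety is
quasi-projective if it is covered by affine open subsets, each of which is
the non-vanishing locus of a section of one and the same line bundle (see
\cite[II.4.5.2, II.5.3]{EGA}).

We may assume that $U$ is non-empty and that $X = G \cdot U$. The closed
set $D := X \setminus U$ is a union of prime divisors. Indeed, otherwise
there is an affine open subset $U'$ which meets $D$ in a non-empty set of
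codimension at least $2$. Then $U' \cap U$ is affine, and has the same
regular functions as $U'$ by normality. So $U' \cap U = U'$, a
contradiction.

Choose a non-empty affine open subset $V \subset G$ and, by Noether
normalization, a finite surjective morphism
$$
\pi : V \longrightarrow \bA^n.
$$
For $t \in \bA^n$, put
$$
D_t := \bigcup_{g \in \pi^{-1}(t)} g \cdot D, \qquad
U_t := X \setminus D_t = \bigcap_{g \in \pi^{-1}(t)} g \cdot U.
$$
Each $U_t$ is affine, as a finite intersection of affine open subsets.
Moreover, \emph{the $U_t$ cover $X$}. Indeed, let $x \in X$. Since
$X = G \cdot U$ and $G$ is irreducible, the closed subset
$\{ g \in V \mid x \in g \cdot D \}$ is not the whole of $V$. So it has
dimension less than $n$, its image under $\pi$ misses some $t$, and then
$x \in U_t$.

It remains to see that the $D_t$ are the zero sets of sections of a single
line bundle. The set
$\{ (g,x) \in V \times X \mid x \in g \cdot D \}$ is the image of
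$V \times D$ under an automorphism of $V \times X$. Its image under the
finite morphism $\pi \times \id_X$ is
$$
Z := \{ (t,x) \in \bA^n \times X \mid x \in D_t \},
$$
which is therefore closed and of pure codimension $1$. View $Z$ as a
reduced Weil divisor, and write
$$
Z = \ddiv(f) + \bA^n \times E,
$$
where $E$ is a Weil divisor on $X$ and $f$ is a rational function. As $Z$
is effective, we have
$$
f \in H^0(\bA^n \times X, \cO(\bA^n \times E))
= \cO(\bA^n) \otimes_k H^0(X,\cO_X(E)).
$$
So $f$ has a value $f_t \in H^0(X,\cO_X(E))$ at every $t \in \bA^n$.

Let $X_0$ be the regular locus of $X$. On $\bA^n \times X_0$, we may view
$f$ as a section of a line bundle, with zero set $Z$. Thus, the zero set of
$f_t$ on $X_0$ is $D_t \cap X_0$; in particular, $f_t \neq 0$. Since every
prime divisor of $X$ meets $X_0$, it follows that
$$
\Supp(\ddiv(f_t) + E) = D_t.
$$
Hence $f_t$ is a basis of $\cO_X(E)$ over $U_t$. As the $U_t$ cover $X$,
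the sheaf $\cO_X(E)$ is invertible. The non-vanishing loci of its sections
$f_t$ are the affine open subsets $U_t$, and so $X$ is quasi-projective.
\qed

\section{Proof of Theorem \ref{thm:embedding}}
\label{sec:proof2}

Fix a Borel subgroup $B \subset G_{\aff}$. Besides faithfully flat descent
and the basic properties of quotients of algebraic groups (see
\cite[III.3]{DG}), we use the following standard facts.

\smallskip

\noindent
(a) Every morphism from a smooth connected affine group to an abelian
variety is constant (see \cite{Co}). Hence $G \to A(G)$ is the Albanese
morphism of $G$, that is, the universal morphism to an abelian variety.

\smallskip

\noindent
(b) The variety $G_{\aff}/B$ is complete; every non-zero finite-dimensional
$B$-module contains an eigenvector; and $B \cong \bG_m^a \times \bA^b$ as a
variety, for some $a$ and $b$ (see \cite[Secs.~6.2, 6.3, 14.2]{Sp}).

\smallskip

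\noindent
(c) If a group scheme $H$ of finite type acts on a separated scheme $Y$ of
finite type, then the sections of an $H$-linearized line bundle on $Y$ form
a union of finite-dimensional $H$-modules (apply \cite[Prop.~2.3.4]{Br3} to
the total space of the dual bundle).

\smallskip

\noindent
(d) For a smooth projective variety $P$, the functor
$S \mapsto \Pic(P \times S)/\Pic(S)$ is represented by a group scheme
$\Pic_P$, locally of finite type. Its reduced neutral component is an
abelian variety, dual to the Albanese variety of $P$ (see
\cite[Secs.~9.2, 9.4, 9.5]{Kl}).

\smallskip

The next two lemmas are well known (see \cite[Sec.~2]{KKLV} and
\cite[p.~154]{Ma}, respectively). We include their short proofs.

\begin{lemma}\label{lem:borel}
Every line bundle $L$ on a normal $B$-variety $X$ has a $B$-linearization.
\end{lemma}

\begin{proof}
Let $\varphi, p : B \times X \to X$ be the action and the projection. Since
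$B$ is open in an affine space, $p^* : \Cl(X) \to \Cl(B \times X)$ is
surjective. So $\varphi^* L \cong p^* \cO_X(E)$ for a Weil divisor $E$, and
restriction to $\{ e \} \times X$ gives $\cO_X(E) \cong L$. We thus have an
isomorphism $\theta : p^* L \to \varphi^* L$, that is, an algebraic family
of linear isomorphisms $\theta_g : L_x \to L_{g \cdot x}$. We may normalize
it so that $\theta_e = \id$.

The automorphisms $\theta_{gh}^{-1} \theta_g \theta_h$ of $L_x$ define an
invertible function $c(g,h,x)$ on $B \times B \times X$, equal to $1$ when
$g = e$ or $h = e$. As $X$ is integral, $c$ is the product of an invertible
function of $x$ and of Laurent monomials in the $\bG_m$-coordinates of $g$
and of $h$. Therefore,
$$
c(g,h,x) = c(g,e,x) \, c(e,h,x) \, c(e,e,x)^{-1} = 1,
$$
which means that $\theta$ is a linearization.
\end{proof}

\begin{lemma}\label{lem:isotropy}
If $G$ acts faithfully on a variety $X$, then the isotropy group scheme
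$G_x$ of any $x \in X$ is affine.
\end{lemma}

\begin{proof}
The kernels of the representations of $G_x$ in the spaces
$\cO_{X,x}/\fm_x^n$ form a decreasing sequence, hence are all equal to the
same $K$ for large $n$. The action and the projection $K \times X \to X$
agree on $K \times \Spec(\cO_{X,x}/\fm_x^n)$ for all $n$. These subschemes
are together schematically dense in $K \times X$, since $X$ is integral and
$\bigcap_n \fm_x^n = 0$. So $K$ acts trivially on $X$, and is trivial.
Thus, $G_x$ embeds in $\GL(\cO_{X,x}/\fm_x^n)$ for large $n$.
\end{proof}

Now let $X$ be as in Theorem \ref{thm:embedding}. Put $P := G/B$, with base
point $o$. This smooth variety is a bundle over $A(G)$ with fiber
$G_{\aff}/B$, so it is complete; by Theorem \ref{thm:cover}, it is
projective. By (a), its Albanese variety is $A(G)$.

\medskip

\noindent
\emph{Step 1: a morphism to $\Pic_P$.}
Choose a very ample line bundle $L$ on $X$, and linearize it for $B$ by
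Lemma \ref{lem:borel}. By (b) and (c), there is a $B$-eigenvector
$s \in H^0(X,L)$. After twisting the linearization by a character, we may
assume that $s$ is invariant. Fix a point $x_0$ such that $s(x_0) \neq 0$.

The map $(g,x) \mapsto (gB, g \cdot x)$ identifies $G \times^B X$ with
$P \times X$, on which $G$ acts diagonally. So
$$
\cL := G \times^B L
$$
is a $G$-linearized line bundle on $P \times X$, and the invariant section
$s$ induces a section $\sigma$ of $\cL$. The restrictions of $\cL$ and
$\sigma$ to $\{ o \} \times X$ are $L$ and $s$. Put
$$
M := \cL \vert_{P \times \{ x_0 \}}, \qquad r := \dim H^0(P,M).
$$
Then $r \geq 1$, because $\sigma(o,x_0) \neq 0$.

By (d), the bundle $\cL$ defines a morphism
$$
\psi : X \longrightarrow \Pic_P, \qquad
x \longmapsto [\cL \vert_{P \times \{ x \}}].
$$
The group $G$ acts on $\Pic_P$, with $g$ acting as the pull-back by
$g^{-1}$, and $\psi$ is equivariant since $\cL$ is $G$-linearized. Let $T$
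be the connected component of $m := \psi(x_0)$ in $\Pic_P$, with its
reduced structure. As $G$ and $X$ are varieties, $T$ is $G$-stable and
$\psi$ factors through $T$. By (d) again, $T$ is a translate of an abelian
variety, and
\begin{equation}\label{eqn:dim}
\dim T = \dim A(G).
\end{equation}
Let $H \subset G$ be the isotropy group scheme of $m$. It contains
$G_{\aff}$ by (a), and it acts on the fiber $Y := \psi^{-1}(m)$.

\medskip

\noindent
\emph{Step 2: the fiber embeds in a projectivized $H$-module.}
Since $\psi$ is constant on the scheme $Y$, the definition of the Picard
functor gives $\cL \vert_{P \times Y} \cong M \boxtimes L'$ for a line
bundle $L'$ on $Y$. Restricting to $\{ o \} \times Y$, we get
$L' \cong L \vert_Y$. Hence the direct image under the projection
$q : P \times Y \to Y$ is
$$
q_*(\cL \vert_{P \times Y}) \cong H^0(P,M) \otimes_k L \vert_Y
\cong (L \vert_Y)^{\oplus r}.
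$$
The left-hand side is $H$-linearized, because $q$ is $H$-equivariant and
direct images commute with flat base change. Taking determinants, we see
that \emph{the very ample line bundle $(L \vert_Y)^{\otimes r}$ is
$H$-linearized}.

Choose finitely many sections of this bundle that define an immersion of
$Y$. By (c), they lie in a finite-dimensional $H$-submodule of the space of
all sections. Denoting by $W$ the dual of that submodule, we obtain an
$H$-equivariant immersion
$$
i : Y \longrightarrow \bP(W),
$$
where $\bP(W)$ is the space of lines in $W$.

\medskip

\noindent
\emph{Step 3: conclusion.}
The kernel of $H \to \GL(W)$ acts trivially on $Y$, and in particular fixes
$x_0$. So it is affine by Lemma \ref{lem:isotropy}. Thus, $H$ is an
extension of affine group schemes, and is affine. By (a), its reduced
neutral component lies in $G_{\aff}$. In other words, $F := H/G_{\aff}$ is
finite.

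It follows that $A := G/H = A(G)/F$ is an abelian variety, of the same
dimension as $T$ by (\ref{eqn:dim}). The orbit map of $m$ induces an
immersion $A \to T$, which must be an isomorphism since $A$ is complete and
$T$ is a variety. So $\psi$ is a $G$-equivariant morphism $X \to G/H$, with
fiber $Y$ at the base point.

The pull-back of $\psi$ under the $H$-torsor $G \to G/H$ is the projection
$G \times Y \to G$. Hence the immersion $\id_G \times i$ descends (see
\cite[IV.2.7.1]{EGA}) to a $G$-equivariant immersion over $A$,
$$
X \cong G \times^H Y \longrightarrow
G \times^H \bP(W) = \bP(G \times^H W).
$$
This proves Theorem \ref{thm:embedding}. \qed

\section{Examples}
\label{sec:examples}

\begin{example}\label{ex:elliptic}
Let $G = X$ be an elliptic curve acting on itself by translations. In
Section \ref{sec:proof1}, take $U = V = G \setminus \{ 0 \}$, and let $\pi$
be the Weierstrass coordinate having a double pole at the origin. Then $Z$
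is the graph of $\pi$, and we may take $f(t,x) = \pi(x) - t$ and
$E = 2[0]$. The divisors $\ddiv(f_t) + E$ are the sums $[g] + [-g]$, where
$\pi(g) = t$. So in this case, the construction produces exactly the linear
equivalences that \cite{Br1} draws from the theorem of the square.
\end{example}

\begin{example}\label{ex:pgl}
When $G$ is affine, we have $H = G$ and $Y = X$ in Section
\ref{sec:proof2}, and Step 2 is a proof of Sumihiro's embedding theorem.
For instance, let $G = \PGL_n$ act on $X = \bP^{n-1}$, where $n \geq 2$,
and take $L = \cO(1)$. Then $s$ is the equation of the $B$-stable
hyperplane, and $\sigma$ defines the incidence divisor between points and
the hyperplanes of complete flags. So $M$ is the pull-back of $\cO(1)$ from
the dual projective space to the flag variety, and $r = n$. The determinant
therefore linearizes $\cO(n)$, the smallest positive power of $L$ that
admits a $G$-linearization.
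\end{example}

\end{document}
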